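# Itô's formula in a Gelfand triple under an optimal tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Itô formulas for the squared norm in a triple $V\subset H\subset V^*$ require the process and its drift to lie in mutually dual spaces of functions of time. We replace this requirement by a weak-type tail condition, and show that the condition is optimal. The space $V$ is any separable Banach space, and jumps are allowed. For a process in $L^p(0,T;V)$, the drift need only satisfy an Osgood condition, which admits weak $L^{p'}$ and logarithmically larger spaces. We also treat general functionals. As an application, we prove the Navier–Stokes energy equality in a class larger than $L^{4,\infty}(0,T;L^4)$.

## 1. Setting and known results

Let $(V,\|\cdot\|)$ be a real separable Banach space, continuously and densely embedded in a Hilbert space $(H,|\cdot|)$. Then $V\subset H\subset V^*$, and the pairing $\langle\cdot,\cdot\rangle$ extends the scalar product $(\cdot,\cdot)$. The norm of $V^*$ is $\|\cdot\|_*$. Put $|x|=\infty$ for $x\in V^*\setminus H$, so that

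$$|x|^2=\sup_{w\in V}\big(2\langle x,w\rangle-|w|^2\big),\qquad x\in V^*.\tag{1}$$

Fix $T<\infty$ and a filtered probability space satisfying the usual conditions. Integrals $\int_s^t$ are over $(s,t]$. We are given:

- an adapted nondecreasing càdlàg process $A$ with $A_0=0$; we write $A(\Gamma)=\int_\Gamma dA$;
- an $H$-valued càdlàg semimartingale $h$, that is, the sum of an $\mathcal F_0$-measurable $h_0$, a locally square integrable martingale and an adapted process of finite variation;
- a $V^*$-valued process $f$ such that $\langle f,w\rangle$ is progressively measurable for each $w\in V$, and $\int_0^T\|f\|_*\,dA<\infty$ a.s.

Define the $V^*$-valued càdlàg processes

$$a_t=\int_0^tf\,dA\quad\text{(weak* integral)},\qquad y_t=a_t+h_t .$$

We assume throughout that there is a progressively measurable $V$-valued process $v$ such that, a.s., $v_t=y_t$ for $dA$-almost every $t$. *Itô's formula* is the identity

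$$|y_t|^2=|y_0|^2+2\int_0^t\langle f,v\rangle\,dA+2\int_0^t(y_-,dh)+[h]_t-\sum_{r\le t}|\Delta a_r|^2 .\tag{I}$$

It is known in the following cases.

- Pardoux [P] and Krylov–Rozovskii [KR] treat continuous processes with $\|v\|\in L^p$ and $\|f\|_*\in L^{p'}$.
- Krylov [K1, Theorem 2.1] gives a short proof when $V$ is a Hilbert space and $p=2$. His Theorem 3.1 treats more general functionals.
- Gyöngy–Krylov [GK1] allow jumps, and assume that $\|v\|$, $\|f\|_*$ and $\|v\|\,\|f\|_*$ are $dA$-integrable.
- Gyöngy–Šiška [GS] take $V=V_1\cap\dots\cap V_m$ and $f=\sum f^i$, with $\|v\|_{V_i}\in L^{p_i}(dA)$ and $\|f^i\|_{V_i^*}\in L^{p_i'}(dA)$. This contains [GK1].
- Gyöngy–Krylov [GK2] and Cotter–Gyöngy [CG] add an $H$-valued drift that is only integrable in time. Here such a drift is part of $h$.

There are also deterministic variants [K2] and versions designed for Orlicz spaces [RRW, MS], whose frameworks differ from ours. All these results put the drift in duality with the process. To my knowledge, no abstract result goes beyond that requirement.

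## 2. New results

We assume

$$\int_0^T\langle f,v\rangle^+\,dA<\infty\quad\text{a.s.}\tag{W}$$

This is needed in any case for the first integral in (I) to converge.

An *exhaustion* is a sequence of bounded closed convex sets $B_n\subset V$ containing $0$, such that each $w\in V$ lies in all but finitely many $B_n$. Put

$$S_n(x)=\sup_{w\in B_n}|\langle x,w\rangle|,\qquad \varepsilon_n(s,t)=\int_s^t\mathbf 1_{v\notin B_n}\,S_n(f)\,dA .$$

**Theorem 1.** *Assume (W), and let $(B_n)$ be an exhaustion.*

*(a) Suppose that the sequence $\varepsilon_n(0,T)$ is bounded in probability. Then a.s.*

$$\sup_{t\le T}|y_t|+\int_0^T|\langle f,v\rangle|\,dA+\sum_{r\le T}|\Delta a_r|^2<\infty .\tag{2}$$

*Let $D_t$ be the left side of (I) minus the right side. Along a nonrandom subsequence, a.s. for all $s\le t\le T$,*

$$|D_t-D_s|\le2\liminf_n\varepsilon_n(s,t).\tag{3}$$

*(b) Suppose that $\varepsilon_n(0,T)\to0$ in probability. Then a.s. $y$ is càdlàg in $H$ and (I) holds for all $t\le T$.*

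For balls, the hypothesis of (b) reads

$$\lambda_n\int_0^T\mathbf 1_{\|v\|>\lambda_n}\|f\|_*\,dA\to0\ \text{ in probability, for some constants }\lambda_n\to\infty.\tag{T}$$

The expression in (T) is at most $\int\mathbf 1_{\|v\|>\lambda_n}\|v\|\,\|f\|_*\,dA$. So Theorem 1 contains [GK1] and [K1, Theorem 2.1].

A *modulus* is a continuous concave nondecreasing function $\varrho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1d\tau/\varrho(\tau)=\infty$.

**Theorem 2.** *Let $\|\cdot\|=\sum_{i\le m}\|\cdot\|_i$ be a sum of seminorms. Suppose that $|\langle f,w\rangle|\le\sum_i\eta^i\|w\|_i$ for all $w\in V$, where the $\eta^i\ge0$ are measurable processes. Let $p_i\in[1,\infty)$, let $\varrho$ be an Osgood modulus, and let $\xi$ be a finite random variable. Assume (W), and assume that a.s., for all $i$ and all Borel sets $\Gamma\subset[0,T]$,*

$$\int_0^T\|v\|_i^{p_i}\,dA<\infty,\qquad\int_\Gamma\eta^i\,dA\le\xi\,\varrho(A(\Gamma))^{1/p_i}.\tag{O}$$

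*Then the conclusion of Theorem 1(b) holds.*

For $\varrho(\tau)=\tau$, the second condition says that $\eta^i$ lies in weak $L^{p_i'}$ (in $L^\infty$ if $p_i=1$). By Hölder's inequality, this case already contains [GS]. In the $L^2$ setting of [K1], under (W), the assumption $\|f\|_*\in L^2$ can be replaced by

$$A(\{\|f\|_*>s\})\le\xi s^{-2}\log s,\qquad s\ge2.\tag{4}$$

Both (T) and the Osgood condition are optimal, even without noise. Let $G\subset\mathbb R^d$ be any nonempty open set, and take $V=H_0^1(G)$, $H=L^2(G)$, $T=1$, $A_t=t$, and $h$ constant and nonrandom. Call a nonrandom $y$ a *counterexample* if $\langle f,v\rangle=0$ a.e., $|y_t|$ is a positive constant for $t<1$, and $y_1=0$. Such a $y$ satisfies (W), violates (I), and has no $H$-continuous version.

**Theorem 3.** *(a) Let $0\le\beta\in L^1(0,1)$. Let $\alpha:[0,1)\to[1,\infty)$ be measurable, with $\alpha(s)\le2\alpha(t)$ for $s\le t$. A counterexample with $\|v\|\le\alpha$ and $\|f\|_*\le\beta$ a.e. exists if and only if*

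$$\liminf_{\lambda\to\infty}\ \lambda\int_{\{\alpha>\lambda\}}\beta\,dt>0 .$$

*(b) Let $1\le p<\infty$ and let $\varrho$ be a modulus. A counterexample with $\|v\|\in L^p$ and $\int_\Gamma\|f\|_*\,dt\le\varrho(|\Gamma|)^{1/p}$ for all Borel $\Gamma$ exists if and only if $\varrho$ is not Osgood.*

The ordering assumption in (a) does not restrict the joint distribution of $(\alpha,\beta)$, since the sets $\{2^k\le\alpha<2^{k+1}\}$ can be arranged in increasing order.

Next let $\phi:H\to\mathbb R$ satisfy the following two conditions.

- **(F1)** The function $\phi$ is $C^2$ along lines. Its first and second derivatives at $x$ in the direction $z$, written $(\phi'(x),z)$ and $\phi''(x)[z]$, are continuous on $H\times H$. For $|x|\le R$ they are bounded in absolute value by $N_R|z|$ and $N_R|z|^2$.
- **(F2)** If $w\in V$ and $|w|\le R$, then $\phi'(w)\in V$ and $\|\phi'(w)\|\le N_R(1+\|w\|)$.

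These follow from conditions (i)–(iii) of [K1, Section 3]. Condition (iv) there is not needed.

**Theorem 4.** *Let $A$ be continuous. Let $h_t=h_0+\sum_k\int_0^t\sigma^k\,dW^k$, where the $W^k$ are independent Wiener processes and the $\sigma^k$ are predictable, with $\sum_k\int_0^T|\sigma^k|^2dr<\infty$ a.s. Assume (W), (T), (F1) and (F2). Then, for each $t$, a.s.*

$$\phi(y_t)=\phi(y_0)+\lim_n\int_0^t\mathbf 1_{\|v\|\le\lambda_n}\langle f,\phi'(v)\rangle\,dA+\int_0^t(\phi'(y),dh)+\frac12\sum_k\int_0^t\phi''(y)[\sigma^k]\,dr,$$

*where the limit exists in probability. If $\langle f,\phi'(v)\rangle$ is a.s. $dA$-integrable, the limit is its integral, and the formula holds a.s. for all $t$.*

For the application, let $G\subset\mathbb R^d$ be any open set. Let $H$ and $V$ be the closures, in $L^2$ and $H^1$, of the set $\mathcal D$ of divergence-free fields in $C_0^\infty(G;\mathbb R^d)$.

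**Corollary 5.** *Let $\nu>0$. Let $u$ be a progressively measurable $V$-valued process with $\int_0^T\|u\|^2dt<\infty$ a.s. Suppose that for each $w\in\mathcal D$ and almost every $(\omega,t)$,*

$$(u_t,w)=(h_t,w)+\int_0^t\big[(u\otimes u,\nabla w)-\nu(\nabla u,\nabla w)\big]\,dr .$$

*Suppose also that, for a finite random variable $\xi$,*

$$|\{t\le T:\|u_t\|_{L^4}>s\}|\le\xi s^{-4}\log s,\qquad s\ge2 .$$

*Then $u$ has an $H$-càdlàg version, and a.s. for all $t$*

$$|u_t|^2+2\nu\int_0^t|\nabla u|^2dr=|h_0|^2+2\int_0^t(u_-,dh)+[h]_t .$$

For constant $h$ this is the Navier–Stokes energy equality. Lions [L] proved it for $u\in L^4_tL^4_x$. Cheskidov–Luo [CL] obtained Besov criteria on $\mathbb R^3$ and $\mathbb T^3$, which cover $L^{q,\infty}_tL^p_x$ for $2/p+2/q=1$ and $p>4$. See [YWW] for a recent list of criteria. Corollary 5 covers the excluded endpoint $p=q=4$, with a logarithm to spare. By interpolation with $L^\infty_tL^2_x$, this endpoint contains the Lebesgue cases $p>4$. I do not claim that it contains the Besov criteria.

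**Method.** We restrict the supremum in (1) to a compact convex subset of $V$. The resulting function is Lipschitz on $V^*$, and on that subset its gradient is exactly $2x$. Errors in the drift term therefore arise only when $v$ is outside the subset.

The function is a Moreau envelope of Huber type, a standard object in convex analysis [BC]. Splitting increments along a partition comes from [KR, GK1]. Splitting time according to the size of a norm also appears in [CL].

## 3. The truncated energy

We use three standard facts about $H$-valued semimartingales [M]. We write $[h]_s^t=[h]_t-[h]_s$.

- **(S1)** Let $Z$ be adapted and càdlàg in $H$. Along partitions of $[s,t]$ with mesh tending to $0$, we have $\sum(Z_{t_i},h_{t_{i+1}}-h_{t_i})\to\int_s^t(Z_-,dh)$ and $\sum|h_{t_{i+1}}-h_{t_i}|^2\to[h]_s^t$ in probability. If orthogonal projections $\Pi_j$ increase to the identity, then $[\Pi_jh]\uparrow[h]$.
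- **(S2)** The integrals $\int_0^T(Z,dh)$, with $Z$ predictable and $|Z|\le1$, form a set bounded in probability.
- **(S3)** If predictable processes $Z^n$ tend to $0$ pointwise and are dominated by a locally bounded predictable process, then $\int(Z^n,dh)\to0$ uniformly in probability.

Let $C\subset V$ be compact and convex with $0\in C$. Let $E\subset V$ be a finite-dimensional subspace with $H$-orthonormal basis $(e_i)$. The orthogonal projection onto $E$ extends to a bounded map $\Pi:V^*\to V$, given by $\Pi x=\sum\langle x,e_i\rangle e_i$. Put $K=C+E$ and

$$\Phi(x)=\sup_{w\in K}\big(2\langle x,w\rangle-|w|^2\big),\qquad x\in V^*.$$

**Lemma 6.** *The supremum is attained at a unique point $P(x)$, and $P(x)=c+\Pi(x-c)$ for some $c\in C$. The map $P:V^*\to V$ is continuous, bounded on bounded sets, and measurable for the $\sigma$-field generated by $V$. For $x,z\in V^*$,*

$$|P(x)|^2\le\Phi(x)\le|x|^2,\tag{5}$$

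$$|\Pi z|^2\le\Phi(x+z)-\Phi(x)-2\langle z,P(x)\rangle\le|z|^2,\tag{6}$$

$$\Phi(x+z)-\Phi(x)=2\int_0^1\langle z,P(x+\theta z)\rangle\,d\theta.\tag{7}$$

*For $x\in H$, the point $P(x)$ is the $H$-nearest point of $K$, and $\Phi(x)=|x|^2-|x-P(x)|^2$.*

*Proof.* The set $C'=(1-\Pi)C$ is compact, convex and orthogonal to $E$, and $K=C'+E$. So the maximization splits into one over $E$, with maximizer $\Pi x$, and one over $C'$. The second has a unique maximizer, by compactness and strict concavity.

That maximizer depends continuously on the restriction $x|_{C'}$, viewed in the separable space of continuous functions on $C'$. Indeed, any cluster point of maximizers is a maximizer for the limit. This proves the first two sentences.

Write $P=P(x)$. Maximality gives $\langle x-P,w-P\rangle\le0$ for $w\in K$, with equality for $w\in P+E$. Moreover,

$$2\langle x+z,w\rangle-|w|^2=\Phi(x)+2\langle z,P\rangle+2\langle x-P,w-P\rangle+2\langle z,w-P\rangle-|w-P|^2 .$$

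Taking $z=w=0$ gives the first inequality in (5), and (1) gives the second. The last two terms above add up to at most $|z|^2$, which gives the upper bound in (6). Taking $w=P+\Pi z$ gives the lower bound.

By (6), the continuous function $2\langle z,P(x+\theta z)\rangle$ is a subgradient of the convex function $\theta\mapsto\Phi(x+\theta z)$. This gives (7). The last assertion follows from $2(x,w)-|w|^2=|x|^2-|x-w|^2$. ∎

**Lemma 7.** *Put $\chi_r=\mathbf 1_{v_r\in C}$ and $g_r=2\int_0^1\langle f_r,P(y_r-\theta\Delta a_r)\rangle\,d\theta$. Define*

$$U(s,t)=\Phi(y_t)-\Phi(y_s)-2\int_s^t(P(y_-),dh)-2\int_s^t\chi\langle f,v\rangle\,dA-\int_s^t(1-\chi)g\,dA .$$

*Then a.s., for all $s\le t$,*

$$[\Pi h]_s^t-\sum_{s<r\le t}\chi_r|\Delta a_r|^2\ \le\ U(s,t)\ \le\ [h]_s^t-\sum_{s<r\le t}\chi_r|\Pi\Delta a_r|^2 .\tag{8}$$

*Proof.* Fix $s<t$ and a partition $(t_i)$ of $[s,t]$. Write $\delta_i$ for the increment over $(t_i,t_{i+1}]$, and split

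$$\delta_i\Phi(y)=\big[\Phi(y_{t_i}+\delta_ih)-\Phi(y_{t_i})\big]+\big[\Phi(y_{t_{i+1}})-\Phi(y_{t_{i+1}}-\delta_ia)\big].\tag{9}$$

By (6), the first bracket minus $2(P(y_{t_i}),\delta_ih)$ lies between $|\Pi\delta_ih|^2$ and $|\delta_ih|^2$. By (7), the second bracket equals

$$\int_{t_i}^{t_{i+1}}2\int_0^1\langle f_r,P(y_{t_{i+1}}-\theta\delta_ia)\rangle\,d\theta\,dA_r .$$

Fix $r$, and let $i$ be the index with $t_i<r\le t_{i+1}$. As the mesh tends to zero, $y_{t_{i+1}}\to y_r$ and $\delta_ia\to\Delta a_r$ in $V^*$. By dominated convergence, the sum of the second brackets tends to $\int_s^tg\,dA$. Hence (S1) gives

$$[\Pi h]_s^t\le\Phi(y_t)-\Phi(y_s)-2\int_s^t(P(y_-),dh)-\int_s^tg\,dA\le[h]_s^t .\tag{10}$$

By right continuity, this holds a.s. for all $s\le t$.

For $dA$-almost every $r$ with $\chi_r=1$, we have $P(y_r)=y_r=v_r$. If $\Delta A_r=0$, then $g_r=2\langle f_r,v_r\rangle$. If $\Delta A_r>0$, then (7) gives

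$$\big(2\langle f_r,v_r\rangle-g_r\big)\Delta A_r=\Phi(y_r-\Delta a_r)-\Phi(y_r)+2\langle\Delta a_r,P(y_r)\rangle .$$

By (6), this lies between $|\Pi\Delta a_r|^2$ and $|\Delta a_r|^2$. Substituting in (10) proves (8). ∎

Fix a dense sequence $(w_k)$ in $V$.

**Lemma 8.** *Let $u$ be a measurable $V$-valued process, let $(B_n)$ be an exhaustion, and put $\rho_n=\sup_{w\in B_n}\|w\|$. There are compact convex sets $C_n\subset B_n$ containing $0$, such that each $w_k$ lies in $C_n$ for all large $n$, and*

$$d_n:=(1+\rho_n)\int_0^T\mathbf 1_{u\in B_n\setminus C_n}(1+\|f\|_*)\,dA$$

*satisfies $\sum_nd_n<\infty$ a.s. In particular, a.s., for $dA$-almost every $r$, we have $u_r\in C_n$ for all large $n$.*

*Proof.* Put $\kappa=\big(1+\int_0^T(1+\|f\|_*)\,dA\big)^{-1}>0$. Then

$$\mu(B)=\mathbb E\,\kappa\int_0^T\mathbf 1_{u\in B}(1+\|f\|_*)\,dA$$

is a finite Borel measure on the Polish space $V$. So there are compact sets $F_n\subset B_n$ with $(1+\rho_n)\mu(B_n\setminus F_n)\le2^{-n}$.

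Let $C_n$ be the closed convex hull of $F_n$, $0$ and $B_n\cap\{w_1,\dots,w_n\}$. It is compact by Mazur's theorem, and $\mathbb E\,\kappa\sum_nd_n\le1$. The last assertion follows from the Borel–Cantelli lemma for the measure $dA$. ∎

## 4. Proof of Theorem 1

Assume the hypothesis of (a). Take $C_n$ and $d_n$ from Lemma 8 with $u=v$. Then

$$\int_s^t\mathbf 1_{v\notin C_n}S_n(f)\,dA\le\varepsilon_n(s,t)+d_n .\tag{11}$$

We use twice the following consequence of Fatou's lemma: a sequence of nonnegative random variables that is bounded in probability has a finite lower limit a.s.

**Step 1: $y$ is bounded in $H$.** Apply Lemma 7 with $C=C_n$ and $E=\{0\}$. Write $\Phi_n,P_n$ for the corresponding maps, and put $X^n_t=\Phi_n(y_t)$. Here $|g|\le2S_n(f)$, so (8) and (11) give

$$X^n_t\le\xi_n+2\int_0^t(P_n(y_-),dh),$$

where

$$\xi_n=|y_0|^2+[h]_T+2\int_0^T\langle f,v\rangle^+dA+2\varepsilon_n(0,T)+2d_n .$$

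The sequence $\xi_n$ is bounded in probability.

Let $\tau=\inf\{t:X^n_t>R^2\}$. By (5), $|P_n(y_{r-})|\le R$ for $0<r\le\tau\wedge T$. Also $X^n_\tau\ge R^2$ if $\tau\le T$. Therefore

$$\mathbb P\Big(\sup_tX^n_t>R^2\Big)\le\mathbb P(\xi_n\ge R^2/2)+\sup_{|Z|\le1}\mathbb P\Big(\int_0^T(Z,dh)\ge R/4\Big).$$

By (S2), the sequence $\sup_tX^n_t$ is bounded in probability. Each $w_k$ eventually lies in $C_n$, so (1) gives $\Phi_n(x)\to|x|^2$ for every $x\in V^*$. Hence

$$\sup_t|y_t|^2\le\liminf_n\,\sup_tX^n_t<\infty\quad\text{a.s.}$$

By (1), $|\cdot|$ is lower semicontinuous on $V^*$, and $|y|$ is optional. So $\tau_R=\inf\{t:|y_t|>R\}$ is a stopping time, and $|y_{r-}|\le R$ for $0<r\le\tau_R\wedge T$. The $H$-valued process $y_-$ is weakly left continuous and adapted, hence predictable. It is locally bounded, so $\int(y_-,dh)$ is defined.

**Step 2: a second truncation.** For integers $R,j\ge1$, now take

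$$C=C_n\cap\{|w|\le R\},\qquad E=\operatorname{span}(w_1,\dots,w_j).$$

Write $\Phi_n,P_n,\chi^n,g^n,\Pi_j$ for the corresponding objects.

The points $w_k$ with $|w_k|<R$ are dense in the closed $H$-ball of radius $R$. So, for $|x|\le R$, Lemma 6 gives

$$P_n(x)\to x\text{ in }H,\qquad|P_n(x)|\le R,\qquad\Phi_n(x)\to|x|^2 .$$

By (S3) and a diagonal argument, we can pass to a nonrandom subsequence along which a.s., for all $R$ and $j$,

$$\sup_{t\le\tau_R\wedge T}\Big|\int_0^t(P_n(y_-)-y_-,dh)\Big|\to0 .$$

Fix a sample point outside all the exceptional sets, and fix $R>\sup_t|y_t|$. Then $\chi^n=\mathbf 1_{v\in C_n}\to1$, $dA$-a.e.

Recall that $P_n(x)=c+\Pi_j(x-c)$, with $c\in B_n$ and $|c|\le R$. The points $y_r-\theta\Delta a_r$ form a bounded subset of $V^*$. Hence

$$|g^n|\le2S_n(f)+\zeta\|f\|_*,$$

where $\zeta<\infty$ depends on $R$, $j$ and the sample point, but not on $n$. By (11) and dominated convergence,

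$$\Big|\int_s^t(1-\chi^n)g^n\,dA\Big|\le2\varepsilon_n(s,t)+o(1)\qquad(n\to\infty).\tag{12}$$

**Step 3: proof of (a).** Put $\ell(s,t)=\liminf_n\varepsilon_n(s,t)$, which is a.s. finite. Use the upper bound in (8) on $(0,T]$, together with $\Phi_n\ge0$, (12) and Fatou's lemma. This gives

$$2\int_0^T\langle f,v\rangle^-dA+\sum_{r\le T}|\Pi_j\Delta a_r|^2\le|y_0|^2+[h]_T+2\int_0^T\langle f,v\rangle^+dA+2\int_0^T(y_-,dh)+2\ell(0,T).$$

Letting $j\to\infty$ completes the proof of (2).

We can now pass to the limit in (8), using dominated convergence and (12). The quantity

$$Y=|y_t|^2-|y_s|^2-2\int_s^t(y_-,dh)-2\int_s^t\langle f,v\rangle\,dA$$

satisfies

$$[\Pi_jh]_s^t-\sum_{s<r\le t}|\Delta a_r|^2-2\ell(s,t)\le Y\le[h]_s^t-\sum_{s<r\le t}|\Pi_j\Delta a_r|^2+2\ell(s,t).$$

Letting $j\to\infty$ gives (3).

**Step 4: proof of (b).** Pass first to a subsequence with $\varepsilon_n(0,T)\to0$ a.s. Then (a) gives $D\equiv0$, which is (I).

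The path $y$ is bounded in $H$ and càdlàg in $V^*$, so it is weakly càdlàg in $H$. By (I), $|y|^2$ is càdlàg. We have $v=y$ at the atoms of $A$, and $y_t-\Delta a_t=y_{t-}+\Delta h_t$. So the jump of $|y|^2$ at $t$ is

$$2(\Delta a_t,y_t)-|\Delta a_t|^2+2(y_{t-},\Delta h_t)+|\Delta h_t|^2=|y_t|^2-|y_{t-}|^2 .$$

Thus $|y_s|\to|y_{t-}|$ as $s\uparrow t$, and $|y_s|\to|y_t|$ as $s\downarrow t$. Weak convergence together with convergence of norms gives strong convergence. ∎

## 5. Proofs of Theorem 2 and Corollary 5

**Proof of Theorem 2.** Let $B_\lambda=\{w:\max_i\|w\|_i^{p_i}\le\lambda\}$ and $M(\lambda)=A(\{v\notin B_\lambda\})$. Any sequence $\lambda_n\to\infty$ gives an exhaustion. For this exhaustion, (O) yields

$$\varepsilon_n(0,T)\le\xi\sum_i\big(\lambda_n\varrho(M(\lambda_n))\big)^{1/p_i}.\tag{13}$$

The random variable $\int_0^\infty M\,d\lambda=\int_0^T\max_i\|v\|_i^{p_i}\,dA$ is a.s. finite. Choose a probability $\mathbb Q$, equivalent to $\mathbb P$, under which it is integrable. Then $\bar M(\lambda)=\mathbb E_{\mathbb Q}M(\lambda)$ is integrable on $(0,\infty)$.

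We claim that $\liminf_{\lambda\to\infty}\lambda\varrho(\bar M(\lambda))=0$. Otherwise there are $c,\lambda_0>0$ with $\varrho(\bar M(\lambda))\ge c/\lambda$ for $\lambda\ge\lambda_0$. Then $\bar M(\lambda)>\tau$ whenever $\lambda_0\le\lambda<c/\varrho(\tau)$. Therefore

$$\int_0^\infty\bar M\,d\lambda\ge\int_0^1|\{\bar M>\tau\}|\,d\tau\ge\int_0^1\Big(\frac c{\varrho(\tau)}-\lambda_0\Big)d\tau=\infty,$$

a contradiction.

Choose $\lambda_n\to\infty$ with $\lambda_n\varrho(\bar M(\lambda_n))\to0$. By Jensen's inequality, $\mathbb E_{\mathbb Q}\,\lambda_n\varrho(M(\lambda_n))\to0$. So the right side of (13) tends to zero in $\mathbb Q$-probability, and hence in $\mathbb P$-probability. Theorem 1(b) applies. ∎

**Condition (4) gives the drift bound in (O).** Take $m=1$, $p_1=2$, and the Osgood modulus $\varrho(\tau)=\tau\log(e+1/\tau)$. If $A(\Gamma)=\tau>0$ and $s\ge2$, then

$$\int_\Gamma\|f\|_*\,dA\le s\tau+\xi\int_s^\infty\frac{\log x}{x^2}\,dx=s\tau+\xi\,\frac{1+\log s}s .$$

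Take $s=2+\varrho(\tau)^{1/2}/\tau$. Then $s\le2(e+1/\tau)$, so $1+\log s\le3\varrho(\tau)/\tau$. The right side is therefore at most $(2A_T^{1/2}+1+3\xi)\,\varrho(\tau)^{1/2}$.

**Proof of Corollary 5.** Take $A_t=t$ and $v=u$. Put

$$\langle f,w\rangle=(u\otimes u,\nabla w)-\nu(\nabla u,\nabla w)$$

when $u\in L^4$, and $f=0$ otherwise. Then $\|f\|_*\le\|u\|_{L^4}^2+\nu\|u\|$. By the hypothesis and Chebyshev's inequality, (4) holds with a larger $\xi$. By separability, $u=a+h$ almost everywhere.

It remains to check (W). Let $u\in V\cap L^4$, and put $b=\sum_iu_i^2$. The function $k\arctan(b/k)$ is a smooth Lipschitz function of $u$ that vanishes at $0$, so it lies in $H^1(G)$. Its gradient is orthogonal to $\mathcal D$, and hence to $u$. Thus

$$\int_G(1+b^2/k^2)^{-1}\,u\cdot\nabla b\,dx=0 .$$

Since $u\cdot\nabla b\in L^1$, letting $k\to\infty$ gives $(u\otimes u,\nabla u)=0$. So $\langle f,u\rangle=-\nu|\nabla u|^2\le0$, and Theorem 2 applies. ∎

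## 6. Proof of Theorem 3

The "only if" parts follow from Theorems 1 and 2. We construct the counterexamples.

Assume that $0\in G$. Choose a smooth function $\vartheta$, supported in a ball centred at $0$ and contained in $G$, with $|D_1\vartheta|=1$. Put $\gamma(0)=0$ and, for $0<\rho\le1$,

$$\gamma(\rho)(x)=D_1\big[\rho^{1-d/2}\vartheta(x/\rho)\big].$$

The bracket has $L^2$ norm $\rho|\vartheta|$, and its derivative in $\rho$ has constant $L^2$ norm. By scaling, there is a constant $N$ with

$$|\gamma(\rho)|=1,\qquad\|\gamma(\rho)\|\le N/\rho,\qquad\|\gamma(\rho)\|_*\le N\rho,\qquad\|\gamma'(\rho)\|_*\le N.\tag{14}$$

In particular, $\gamma$ is Lipschitz from $[0,1]$ to $V^*$, and $(\gamma',\gamma)=0$.

Let $0\le\beta\in L^1(0,1)$ be such that $r(t)=\int_t^1\beta\,ds>0$ for $t<1$. For $c>0$ put

$$y_t=v_t=c\,\gamma\big(r(t)/r(0)\big),\qquad f=y' .$$

This is a counterexample, and

$$\|v_t\|\le cN\,r(0)/r(t),\qquad\|f_t\|_*\le cN\,\beta(t)/r(0).\tag{15}$$

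(a) Suppose that the lower limit is positive. Since the integral is monotone in $\lambda$, the number $c_0=\inf_{\lambda\ge2}\lambda\int_{\{\alpha>\lambda\}}\beta\,dt$ is also positive. We have $\{\alpha>2\alpha(t)\}\subset(t,1)$, and hence $2\alpha(t)r(t)\ge c_0$. For small $c$, (15) gives the required bounds.

(b) Take $r(t)=\varrho(1-t)^{1/p}$. This function is continuous, concave and nonincreasing, so $\beta=-r'$ is nonnegative, integrable and nondecreasing. Hence

$$\int_\Gamma\beta\,dt\le\int_{1-|\Gamma|}^1\beta\,dt=\varrho(|\Gamma|)^{1/p}.$$

By (15), $\|v_t\|^p$ is bounded by a multiple of $1/\varrho(1-t)$. This is integrable when $\varrho$ is not Osgood. Again take $c$ small. ∎

**Remark (the extension is strict).** Use complex-valued functions, regarded as a real Hilbert space. Put $\tau=1-t$, $b=1/\log(e/\tau)$, and

$$y_t=v_t=b\,e^{i\varphi(t)}\gamma(\sqrt\tau),\qquad\varphi'=1/(b\tau).$$

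By (14), $\|v\|\le Nb\tau^{-1/2}\in L^2$ and $\|f\|_*\le3N\tau^{-1/2}$. Also $\langle f,v\rangle=bb'\le0$. So Theorem 2 applies. However,

$$\|v\|\,\|f\|_*\ge\langle f,iv\rangle=b/\tau\notin L^1 .$$

## 7. Proof of Theorem 4

By Theorem 1, $y$ is continuous in $H$. Fix $t$, and put

$$I_n(\phi)=\int_0^t\mathbf 1_{\|v\|\le\lambda_n}\langle f,\phi'(v)\rangle\,dA,$$

$$L(\phi)=\phi(y_t)-\phi(y_0)-\int_0^t(\phi'(y),dh)-\frac12\sum_k\int_0^t\phi''(y)[\sigma^k]\,dr .$$

We must show that $I_n(\phi)\to L(\phi)$ in probability.

**Reduction to convex functions.** Multiply $\phi$ by $\kappa(|x|^2)$, where $\kappa\in C_0^\infty(\mathbb R)$ equals $1$ on $[0,R^2]$. This changes nothing on the event $\{\sup|y|<R\}$, and it makes (F1) and (F2) hold with global constants. After rescaling, we may therefore assume that $|\phi''(x)[z]|\le|z|^2$ and that (F2) holds globally.

Both $I_n$ and $L$ are linear, and $I_n(|\cdot|^2)\to L(|\cdot|^2)$ by Theorem 1. So it suffices to prove

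$$\big(L(\psi)-I_n(\psi)\big)^+\to0\ \text{ in probability, for }\psi=|\cdot|^2\pm\phi.\tag{16}$$

For these functions, $|z|^2\le\psi''(x)[z]\le3|z|^2$ and $\|\psi'(w)\|\le N(1+\|w\|)$.

Let $\psi^*$ be the convex conjugate of $\psi$ on $H$. By the duality between strong convexity and smoothness [BC, Chapter 18], $\psi^*$ is finite, strictly convex and differentiable. Moreover, $\psi'$ and $(\psi^*)'$ are mutually inverse Lipschitz maps of $H$. Taylor's formula in the definition of $\psi^*$ gives

$$\tfrac16|w-\psi'(x)|^2\le\psi(x)+\psi^*(w)-(x,w)\le\tfrac12|w-\psi'(x)|^2,\qquad x,w\in H.\tag{17}$$

**Truncation.** For a compact convex set $C\subset V$, put

$$\Psi(x)=\max_{w\in C}\big(\langle x,w\rangle-\psi^*(w)\big).$$

As in Lemma 6, the maximizer $Q(x)$ is unique, the map $Q:V^*\to V$ is continuous, and (7) holds with $\Psi,Q$ in place of $\Phi,2P$.

Put $J=(\psi^*)'\circ Q$. Maximality gives $\langle x-J(x),w-Q(x)\rangle\le0$ for $w\in C$. Hence, for $z\in H$ and $w\in C$,

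$$\langle x+z,w\rangle-\psi^*(w)\le\langle x-J(x),Q(x)\rangle+\psi(J(x)+z),$$

with equality when $z=0$ and $w=Q(x)$. Therefore

$$\Psi(x+z)-\Psi(x)\le\psi(J(x)+z)-\psi(J(x)).\tag{18}$$

Use the splitting (9) for $\Psi$ on $[0,t]$. As before, the sum of the second brackets tends to $\int_0^t\langle f,Q(y)\rangle\,dA$.

For the first brackets, we use (18) and the ordinary Itô formula in $H$, which holds under (F1) [K1, Theorem 3.1 with $V=H$]. Their sum is at most

$$\int_0^t(\psi'(Z),dh)+\frac12\sum_k\int_0^t\psi''(Z)[\sigma^k]\,dr,$$

where $Z_r=J(y_{t_i})+h_r-h_{t_i}$ on $(t_i,t_{i+1}]$. As the mesh tends to zero, $Z\to J(y)$ uniformly. By (S3) and dominated convergence,

$$\Psi(y_t)-\Psi(y_0)\le\int_0^t\langle f,Q(y)\rangle\,dA+\int_0^t(Q(y),dh)+\frac12\sum_k\int_0^t\psi''(J(y))[\sigma^k]\,dr.\tag{19}$$

**Passage to the limit.** The process $u=\psi'(v)$ is measurable in $V$, because Borel subsets of $V$ are Borel in $H$ by the Lusin–Souslin theorem. Apply Lemma 8 to $u$ and the balls $B_n$ of radius $N(1+\lambda_n)$. Take $C=C_n$, and write $\Psi_n,Q_n,J_n$ for the corresponding maps.

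Let $x\in H$. The $H$-distance from $\psi'(x)$ to $C_n$ is at most $|\psi'(x)|$, and it tends to zero. So (17) gives

$$\Psi_n(x)\to\psi(x),\qquad Q_n(x)\to\psi'(x),\qquad J_n(x)\to x,\qquad|Q_n(x)|\le3|\psi'(x)|.$$

It also gives $Q_n(x)=\psi'(x)$ whenever $\psi'(x)\in C_n$. Since $\|v\|\le\lambda_n$ implies $u\in B_n$, we obtain

$$\Big|\int_0^t\langle f,Q_n(y)\rangle\,dA-I_n(\psi)\Big|\le N(1+\lambda_n)\int_0^T\mathbf 1_{\|v\|>\lambda_n}\|f\|_*\,dA+2d_n .$$

By (T), the right side tends to zero in probability. The other terms of (19) converge in probability to the corresponding terms of $L(\psi)$, by (S3) and dominated convergence. This proves (16).

The last sentence of the theorem follows from dominated convergence and continuity in $t$. ∎
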